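# Hebbian hysteresis stabilizes dissipative solitons in feed-forward networks without fine-tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion approximation predicts that a feed-forward rate network with Hebbian synapses transmits localized activity only at one critical coupling, where a potential $Q$ has two minima of equal depth. We treat this network without the approximation, for every learning rate and every symmetric, unimodal connection profile of finite range. There are two thresholds: one below which all localized signals die, and one above which wide signals explode whatever the initial weights. They coincide with the critical point of $Q$ if and only if a continuous standing front exists, which is the case below an explicit learning rate. Above a second explicit learning rate they separate. On the open interval between them, plateaus of any sufficiently large width, and arbitrary well-separated patterns of plateaus, reproduce themselves from layer to layer and are exponentially stable under the learning dynamics. The interval does not shrink to zero as the number of inputs per neuron grows.

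## Introduction

Localized activity that survives the passage through many layers is a candidate for a neuronal representation of an object. Grytskyy, Diesmann and Helias [1] studied such signals in feed-forward networks with a Hebbian rule. Replacing the sum over $K$ inputs by a diffusion operator, they found that the sign of the minimum of a potential $Q$ separates decay from explosion. They concluded that persistent plateaus require precisely tuned parameters and that the plastic term does not change the picture qualitatively.

Equal-area conditions of this kind are exact for static neural fields [2], integrodifference equations [3] and scalar spatially coupled recursions [4]. Related threshold theorems hold for vector recursions with twice differentiable updates [5]. In all these systems the response of a unit is a single-valued function of its input. Fronts in layered networks with static feedback are considered in [6], and bumps in recurrent fields with Hebbian kernels in [7,8]. It is also known that bistable units can pin fronts. In the nonlocal Allen–Cahn equation they give discontinuous standing fronts on open parameter sets [9,10] and stationary patterns with prescribed interfaces [11]; see [12] for hysteretic reaction-diffusion systems. Cellular bistability has likewise been used to make models of working memory robust [13,14]. In these works the bistability is built into the unit. In the network of [1] the gain function is monotone, and any bistability has to be generated by the signal through the synapses it modifies.

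Here we give a rigorous analysis of that network for all learning rates. We show that there are two thresholds $w_1\le w_2$ for the coupling, which the lattice with $K$ inputs obeys up to $O(1/K)$ (Result 1). We then give a necessary and sufficient condition for the criterion of [1] to be exact, with explicit bounds on the learning rate that hold for every connection profile (Result 2). For strong plasticity the criterion fails on both sides of its critical point.

We further show that the interval $w_1<w<w_2$ is a memory phase (Result 3). An untrained network extinguishes every localized signal there, whereas a trained network carries stable solitons to arbitrary depth.

## Results

### Model definition

The layers $n=0,1,\dots$ are copies of the real line. We measure length in units of the connection range and time in units of the inverse weight decay rate $1/\alpha$. We write the weights of [1] as $w_0(1+\eta h)$, where $\eta=\gamma/(\alpha w_0)$ is the dimensionless learning rate. The network is then

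$$r_{n+1}(x,t)=f\Big(w\int J(x-y)\,[1+\eta h_n(x,y,t)]\,r_n(y,t)\,dy\Big),\tag{1}$$

$$\partial_t h_n(x,y,t)=-h_n(x,y,t)+r_{n+1}(x,t)\,r_n(y,t).\tag{2}$$

Here $w=Kw_0$ is the total static coupling, and we set $g=w\eta$. The kernel $J$ is even, bounded, nonincreasing in $|x|$, positive exactly on $(-1,1)$, and has integral one. Rates lie in $[0,R]$ with $R=\sup f$, and the traces $h_n$ lie in $[0,R^2]$. The input $r_0$ is constant in time. A profile is *localized* if it tends to zero at $\pm\infty$. A network is *naive* if all $h_n$ vanish at $t=0$.

Equations (1), (2) describe the limit $K\to\infty$. For finite $K$ we divide the line into cells of width $2/K$, take rates constant on cells, and replace $x$ in $J(x-y)$ by the center $[x]$ of its cell. For $J=1/2$ and odd $K$ this *lattice* is the network of [1] with infinitely wide layers. Statements refer to $K=\infty$ unless the lattice is mentioned.

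The gain $f$ is $C^2$ and bounded, with $f(0)=0$ and $f'>0$. For its inverse $\phi$ we assume that $\phi''(0)<0$ and that $\phi'(s)$ is a strictly convex function of $s^2$. Then $\phi'$ decreases up to a point $s_c$ and afterwards increases to infinity. We put

$$b_c=\phi'(s_c),\qquad a_c=\phi(s_c)-b_cs_c>0 .$$

The gain of [1], $f(u)=A/(1+e^{-\beta(u-\theta)})-f_0$ with $f_0=A/(1+e^{\beta\theta})$ and $\theta>0$, is of this type. Indeed $\beta\phi'=(s+f_0)^{-1}+(R-s)^{-1}$ with $f_0<R=A-f_0$. Convexity in $s^2$ follows from

$$\beta(s\phi'''-\phi'')=\frac{3s+f_0}{(s+f_0)^3}+\frac{3s-R}{(R-s)^3}>\frac{16Rs^3}{(R^2-s^2)^3},$$

where we used that the first fraction decreases with $f_0$.

The potential of [1] and its critical coupling are

$$q(r)=\phi(r)-wr-gr^3,\qquad Q(r)=\int_0^r q,\qquad w_M=\min_{0<r<R}\frac{\int_0^r\phi}{r^2/2+\eta r^4/4}.\tag{3}$$

Thus $Q$ takes negative values exactly when $w>w_M$. The value $w_M^0$ of $w_M$ at $\eta=0$ satisfies $w_M\le w_M^0<\phi'(0)$. We fix any $\bar w\in(w_M^0,\phi'(0))$ and consider $0<w<\bar w$, so that the silent state is stable.

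The function $q(r)/r$ is strictly convex in $r^2$, positive at both ends of $(0,R)$, and decreasing on $(0,s_c]$. If $q$ is negative somewhere, it therefore has exactly two positive zeros $r_u<r_+$, with $q'(r_+)>0$ and $r_+>s_c$. At $w=w_M$ the potential is nonnegative and vanishes only at $0$ and $r_+$.

### Branches of the layer map

In a stationary state $h_n(x,y)=r_{n+1}(x)r_n(y)$, and $r_{n+1}(x)$ is a root $s$ of

$$\phi(s)=a+bs,\qquad a=w\,J*r_n(x),\quad b=g\,J*r_n^2(x).\tag{4}$$

We call a profile $r$ *self-reproducing* if $r_n=r$ for all $n$ is a stationary state. Let $G_-(a,b)$ and $G_+(a,b)$ be the smallest and the largest root of (4). Both are nondecreasing in $a$ and $b$. They define order-preserving layer maps $T_\pm r=G_\pm(wJ*r,\,gJ*r^2)$, and every stationary state obeys $T_-r_n\le r_{n+1}\le T_+r_n$. A superscript on $T_\pm$ will indicate a coupling other than $w$, at fixed $\eta$.

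The right-hand side of (1) increases with $h_n$ and $r_n$, so the learning dynamics preserves order as well. In a naive network the traces therefore increase with time and stay below every stationary state, so they converge to the state $r_n=T_-^nr_0$. Starting from $h_n=R^2$, one similarly reaches $T_+^nr_0$. Every other solution lies between these two.

To locate multiple roots, we introduce the nonincreasing functions

$$a_\uparrow(b)=\max_{0\le s\le s_c}[\phi(s)-bs],\qquad a_\downarrow(b)=\min_{s_c\le s<R}[\phi(s)-bs].$$

The function $\phi$ is concave below $s_c$ and convex above. Hence for $a>0$ the root of (4) is unique outside the wedge

$$b>b_c,\qquad a_\downarrow(b)\le a\le a_\uparrow(b).\tag{5}$$

For the same reason, $a<a_\uparrow(b)$ implies $G_-<s_c$ and $\phi'(G_-)>b$. Likewise $a>a_\downarrow(b)$ implies $G_+>s_c$ and $\phi'(G_+)>b$.

### Analysis of global stability

A *subfront* of a map $T$ is a nondecreasing profile $P\not\equiv0$ with $P(-\infty)=0$ and $P\le TP$. It remains a subfront when $w$ or $\eta$ is increased. We define

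$$w_1=\inf\{w:\ T_+\text{ has a subfront}\},\qquad w_2=\inf\{w:\ T_-\text{ has a subfront}\},\tag{6}$$

so that $w_1\le w_2$. In this subsection $(T,w_c)$ denotes either $(T_+,w_1)$ or $(T_-,w_2)$. The use of one-sided problems and truncated comparison profiles goes back to Weinberger [15]. Our maps can be discontinuous, so we need the following substitute for continuity.

**Tolerance to small errors.** There are $k\in(0,1)$ and $c>0$ such that, for $w<w'\le\bar w$, $0<\delta\le c(w'-w)$ and $|\tau|\le c\delta$,

$$r\le r'+\delta\quad\Longrightarrow\quad T^{w}r(x+\tau)\le T^{w'}r'(x)+k\delta .\tag{7}$$

To prove this, let $m_1,m_2$ be the values of $J*r,\,J*r^2$ at $x+\tau$, and let $m_1',m_2'$ be those of $J*r',\,J*r'^2$ at $x$. For $v\ge0$, a shift by $\tau$ changes $J*v$ by at most $J(0)|\tau|\sup v$. Hence

$$m_1\le m_1'+\delta',\qquad m_2\le m_2'+2R\delta',\qquad \delta'=(1+cJ(0)R)\,\delta .$$

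Near $(a,b)=(0,0)$ the root of (4) is unique and smooth, with $\partial_aG\to f'(0)$ and $\partial_bG\to0$. Since $\bar wf'(0)<1$, there are $s_0>0$ and $k_0<1$ such that these increments raise the root by at most $k_0\delta'$ whenever $m_1',\delta'\le s_0$. If instead $m_1'>s_0$, then $m_2'\ge m_1'^2>s_0^2$, and for small $c$ we get $wm_i\le w'm_i'$ for $i=1,2$. Choosing $c$ so small that also $\delta'<s_0$ and $k=k_0(1+cJ(0)R)<1$ proves (7).

The same estimate gives $Tr\le k\sup r$ whenever $\sup r\le s_0$. In particular every subfront has height $P(\infty)>s_0$.

**Advancing barrier.** Let $w>w_c$. We construct a nondecreasing profile $\underline p$ that vanishes for $x\le0$, equals a constant $\rho$ for large $x$, and satisfies

$$T\underline p(x)\ge\underline p(x+\tau),\qquad \tau=c^2(w-w_c)/4 .\tag{8}$$

Its height $\rho$ can be chosen in $(r_u,r_+)$, arbitrarily close to $r_+$.

Put $w''=(w_c+w)/2$, $w'=(w_c+w'')/2$ and $\delta=c(w''-w')$. Take a subfront $P$ at $w'$ and set

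$$\underline p=\min\{(P-k\delta)_+,\ P(\infty)-\delta\}.$$

Then $P\le\underline p+\delta$, and (7) gives $P(x+\tau)\le T^{w''}\underline p(x)+k\delta$. After a translation this is (8), already at the coupling $w''$.

Applying $T^{w''}$ once to $\underline p$ preserves (8). The new height $z$ is at least the old one, so (4) gives $\phi(z)\le w''(z+\eta z^3)$. Thus $q(z)<0$ at the coupling $w$, which means $r_u<z<r_+$. Further applications of $T^w$ also preserve (8). By the same reasoning they produce nondecreasing heights in $(r_u,r_+)$. These converge to a zero of $q$, which must be $r_+$.

**Retreating barrier.** Let $w<\min(w_c,\bar w)$, and let $w'$ be the midpoint between $w$ and this minimum. For each $0<\delta\le c(w'-w)$ we construct a nondecreasing profile $\overline p$ that equals $\delta$ for large negative $x$, equals $R$ for $x\ge0$, and satisfies

$$T\overline p(x)\le\overline p(x-\tau),\qquad\tau=c\delta .\tag{9}$$

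On nondecreasing profiles, consider the map that returns $0$ on $x\le0$, applies $T^{w'}$ on $0<x<M$, and returns $R$ on $x\ge M$. It preserves order. By Tarski's theorem [16] it has a greatest fixed point $P_M$, which dominates every profile that the map does not decrease. In particular $P_M$ decreases to a limit $P$ as $M\to\infty$.

Choose $w''\in(w',w_c)$. Where $J*P>0$, the inputs $(a,b)$ generated by $P_M$ at $w'$ are eventually below those generated by $P$ at $w''$. Where $J*P=0$, they tend to zero. Hence $P\le T^{w''}P$, and (6) forces $P\equiv0$.

For large $M$ we therefore have $T^{w'}P_M\le(1-k)\delta$ on $x\le0$, and so $T^{w'}P_M\le P_M+(1-k)\delta$ everywhere. By (7), a translate of $\min(P_M+\delta,R)$ satisfies (9).

**Consequences.** A localized input lies below both $\overline p(L+x)$ and $\overline p(L-x)$ for some $L$. By (9),

$$T^nr_0\le\overline p(L-n\tau-|x|).$$

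After $L/\tau+O(1)$ layers the activity is at most $\delta<s_0$, and from then on it decays geometrically.

Conversely, put $u_L(x)=\underline p(L-|x|)$. For large $L$, the inputs of each neuron are those of a single translated or reflected copy of $\underline p$. Hence $Tu_L\ge u_{L+\tau}$.

On the lattice the layer map is $r\mapsto(Tr)([x])$ with $|[x]-x|\le1/K$, so both arguments hold with $\tau-1/K$ in place of $\tau$. The next subsection shows $w_c<\bar w$, so $\tau$ can be taken proportional to $|w-w_c|$. We have obtained:

**Result 1.**

(a) *If $w<w_1$, every localized input dies out, $\sup_xr_n\to0$, in every stationary state. If $w<w_2$, this is true in the naive network. An input supported on an interval of length $S$ decays geometrically after $O(1+S)$ layers.*

(b) *If $w>w_2$, there are $\rho\in(r_u,r_+)$ and $\ell$ with the following property. In every stationary state, an input that is at least $\rho$ on an interval of length $\ell$ produces $r_n\ge\rho$ on an interval that grows linearly with $n$.*

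*On the lattice these statements hold whenever $w$ is farther than $C/K$ from the threshold concerned, with $C$ independent of $w$ and $K$.*

### Range of validity of the equal-area criterion

We now relate the thresholds to $Q$. Let $P$ be any nondecreasing profile with limits $\sigma<\rho<R$, and let $a(x),b(x)$ be the inputs it generates. As in [17], we describe $P$ by the positions of its levels, $X(s)=\inf\{x:P(x)>s\}$. Define

$$E(s)=\phi(s)-a(X(s))-b(X(s))\,s .$$

With $H(z)=\int_{-\infty}^zJ$ we have, for $j=1,2$,

$$J*P^j(x)=\sigma^j+\int_\sigma^\rho j\,s'^{\,j-1}H(x-X(s'))\,ds' .$$

Insert $x=X(s)$, multiply by $s^{j-1}$ and integrate over $s$. Since $H(z)+H(-z)=1$, exchanging $s$ and $s'$ allows us to replace $H$ by $1/2$. The result is $(\rho^{2j}-\sigma^{2j})/(2j)$, and hence

$$\int_\sigma^\rho E(s)\,ds=Q(\rho)-Q(\sigma).\tag{10}$$

This identity is exact for every kernel.

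Next let $\mu(s)\ge0$ solve $\phi(s)=w\mu+g\mu^2s$. It is the uniform presynaptic rate that supports the postsynaptic rate $s$. Its monotone envelopes $\mu_\uparrow(s)=\max_{s'\le s}\mu(s')$ and $\mu_\downarrow(s)=\min_{s'\ge s}\mu(s')$ define two potentials,

$$Q_{\uparrow,\downarrow}(r)=\int_0^r\big[w(\mu_{\uparrow,\downarrow}-s)+gs(\mu_{\uparrow,\downarrow}^2-s^2)\big]\,ds .\tag{11}$$

Using $\mu$ itself in (11) gives $Q$, so $Q_\downarrow\le Q\le Q_\uparrow$. At $x=X(s)$ we write $m=(J*P^2)^{1/2}$. Then $b=gm^2$, and $a\le wm$ by the Cauchy–Schwarz inequality.

Suppose that $P$ is a subfront of $T_-$. For $x>X(s)$ the smallest root exceeds $s$. Letting $x\downarrow X(s)$ gives $\phi(s')\le a+bs'$ for all $s'\le s$. Choose $s'\le s$ with $\mu(s')=\mu_\uparrow(s)$. Then $m\ge\mu_\uparrow$, and

$$a+bs\ge\phi(s')+g\mu_\uparrow^2(s-s')=w\mu_\uparrow+g\mu_\uparrow^2s\ge\phi(s).$$

With (10) this yields

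$$E\le0,\qquad Q(\rho)\le Q_\uparrow(\rho)\le0\qquad\text{for every subfront of }T_-.\tag{12}$$

Suppose instead that $w<\min(w_1,\bar w)$. Take $P=\min(\overline p,r)$, where $\overline p$ is the retreating barrier of $T_+$ and $\delta<r<R$. For $x<X(s)$ the largest root is at most $s$. So at $X(s)$ we have $\phi(s')\ge a+bs'$ for all $s'\ge s$. Choose $s'\ge s$ with $\mu(s')=\mu_\downarrow(s)$. If $m\ge\mu_\downarrow$, then

$$a+bs\le\phi(s')-g\mu_\downarrow^2(s'-s)=w\mu_\downarrow+g\mu_\downarrow^2s .$$

If $m<\mu_\downarrow$, the same bound follows from $a\le wm$. Now (10) gives $Q_\downarrow(r)\ge Q_\downarrow(\delta)$. Letting $\delta\to0$, we get

$$Q\ge Q_\downarrow\ge0\ \text{ on }(0,R)\qquad\text{for }w<\min(w_1,\bar w).\tag{13}$$

Equations (12) and (13) show that $w_1\le w_M\le w_2$. For $\eta=0$ the maps $T_\pm$ coincide, so both thresholds equal $w_M^0$. Since subfronts persist when $\eta$ grows, $w_2\le w_M^0<\bar w$ for all $\eta$. Also $w_1>0$, because the height of a subfront lies between $s_0$ and $f(wR+gR^3)$.

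**Weak plasticity.** All inputs obey $b\le\eta Ra$. In the wedge (5) we have $b>b_c$ and $a\le a_\uparrow(b_c)=a_c$. The wedge is therefore never reached if $\eta Ra_c\le b_c$. In that case $T_-=T_+$ and $w_1=w_2$.

**Strong plasticity.** Let $w=w_M$ and $\eta a_c^2>w_Mb_c$. If $g\mu(s_c)^2\le b_c$, then $w\mu(s_c)<a_c$, which contradicts $w\mu+g\mu^2s_c=a_c+b_cs_c$. Hence

$$\mu'=\frac{\phi'-g\mu^2}{w+2g\mu s}<0\quad\text{at }s=s_c,$$

and $\mu_\downarrow<\mu<\mu_\uparrow$ near $s_c$. As $r_+>s_c$, we obtain $Q_\downarrow(r_+)<0$ and $Q_\uparrow>0$ on $(0,R)$. Both properties persist under small changes of $w$, because near $r=0$ and $r=R$ the potential $Q$ itself stays positive. By (12) and (13), $w_1<w_M<w_2$.

**Equal thresholds give a continuous front.** Suppose that $w_2=w_M$. Take subfronts $P_j$ of $T_-$ at couplings decreasing to $w_M$. By (10) and (12), and because $Q\ge0$ at $w_M$, we have $\int|E_j|\to0$.

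Translate $P_j$ so that $X_j(\lambda)=0$ for a fixed level $0<\lambda<\min(s_0,r_u)$. By Helly's selection theorem a subsequence converges pointwise to a nondecreasing profile $p$, and the inputs converge locally uniformly. The limit obeys $\phi(p)\le a+bp$ and $p(-\infty)\le\lambda\le p(\infty)$. So $q(p(-\infty))\le0$, which forces $p(-\infty)=0$.

For almost every $s\in(0,p(\infty))$ we have $X_j(s)\to X(s)$, and therefore $E=0$ almost everywhere. Then (10) gives $p(\infty)=r_+$. There is no jump, since $\phi$ is not affine on any interval. The equation $\phi(p)=a+bp$ now holds wherever $p$ is not locally constant, and at $\pm\infty$. It extends to intervals of constancy because $a+bp$ is monotone. Thus $p$ is a continuous self-reproducing front.

**A continuous front gives equal thresholds.** Let $p\not\equiv0$ be continuous, nondecreasing and self-reproducing, with $p(-\infty)=0$. Positivity spreads through the convolution, so $p>0$ everywhere. Here $E=0$, so (10) gives $p(\infty)=r_+$ and $w=w_M$.

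Every level $s\in(0,r_+)$ is attained at some $x'$, where $\phi(s)=a(x')+b(x')s$. The inputs are monotone, and $q\ge0$ beyond $r_+$. Therefore

$$\phi(s)\le a(x)+b(x)s\ \text{ for }s\le p(x),\qquad \phi(s)\ge a(x)+b(x)s\ \text{ for }s\ge p(x).$$

The first inequality makes $p$ a subfront of $T_-^{w'}$ for every $w'>w$, so $w_2\le w$. The second gives $T_+^{w'}p\le p$ for every $w'<w$. If such a $w'$ exceeded $w_1$, a translate of its advancing barrier would fit below $p$. Iterating (8) would then contradict $p(-\infty)=0$. Hence $w_1=w_2$.

**No finite plateau at criticality.** Let $r\not\equiv0$ be localized with $r=T_-r$. Its running maximum $P(x)=\sup_{y\le x}r(y)$ is a subfront of height $\rho=\sup r$, so $Q(\rho)\le0$. The profile $P$ equals $\rho$ to the right of some point $x_0$ and is smaller to the left. Therefore

$$\phi(\rho)\le a(x_0)+b(x_0)\rho<w\rho+g\rho^3 .$$

So $q(\rho)<0$, and $Q$ is negative just beyond $\rho$. This requires $w>w_M$.

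To collect these findings, we define

$$\eta_-=\frac{b_c}{a_cR},\qquad \eta_+=\text{the solution of }\ \eta\,a_c^2=w_M(\eta)\,b_c .\tag{14}$$

The solution is unique because $w_M$ decreases with $\eta$. Neither number depends on $J$.

**Result 2.** *For every $\eta\ge0$ we have $0<w_1\le w_M\le w_2\le w_M^0$.*

(a) *The following are equivalent: $w_1=w_2$; $w_2=w_M$; at some coupling there is a continuous, nondecreasing, self-reproducing front rising from $0$.*

(b) *For $\eta\le\eta_-$ we have $w_1=w_M=w_2$, so the sign of $\min Q$ decides exactly between extinction and explosion. No nonzero localized profile is self-reproducing for $w\le w_M$.*

(c) *For $\eta>\eta_+$ we have $w_1<w_M<w_2$.*

(d) *The interval $[w_1,w_2]$ contains every $w$ for which $Q_\uparrow>0$ on $(0,R)$ while $Q_\downarrow$ is negative somewhere.*

### Stable solitons in the memory phase

From now on $w_1<w<w_2$. We first construct one edge of a plateau and then show that edges can be combined freely.

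**The pinned front.** Fix $w'\in(w_1,w)$ and let $\underline p$ be an advancing barrier of $T_+^{w'}$. Its height exceeds the value of $r_u$ at $w$, because $r_u$ decreases with the coupling. Let $\overline p$ be a retreating barrier of $T_-$ with $\delta<r_u$. Then $\underline p\le\overline p$.

Consider the map that applies $T_-$ on $x\le0$ and $T_+$ on $x>0$. It preserves order and sends the nondecreasing profiles between $\underline p$ and $\overline p$ into themselves. By Tarski's theorem it has a fixed point $p$. This profile is positive and self-reproducing. Its limits are zeros of $q$, so $p(-\infty)=0$ and $p(\infty)=r_+$.

We claim that the inputs at the origin lie strictly inside the wedge,

$$a_\downarrow(b(0))<a(0)<a_\uparrow(b(0)).\tag{15}$$

Suppose that the right inequality fails. At any coupling above $w$, the root is then unique for all $x\ge0$. So $p$ is a subfront of $T_-$ at all those couplings, contrary to $w<w_2$.

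Suppose that the left inequality fails. At the coupling $w'$, the root is then unique for all $x\le0$, so $T_+^{w'}p\le p$ everywhere. Since $\underline p\le p$, iterating (8) contradicts $p(-\infty)=0$. This proves (15).

The inputs are monotone in $x$. So (15) gives $a<a_\uparrow(b)$ on $x\le0$ and $a>a_\downarrow(b)$ on $x\ge0$. Consequently $p(0^-)<s_c<p(0^+)$, and $\phi'(p)>b$ on each half-line up to its endpoint. At $\pm\infty$ the same inequality follows from $\phi'(0)>0$ and $q'(r_+)>0$. Thus $\phi'(p)-b$ has a positive lower bound. By the implicit function theorem, $p$ is Lipschitz on each side of its single jump.

Outside the jump $E=0$, so (10) becomes

$$Q(r_+)=\int_{p(0^-)}^{p(0^+)}\big[\phi(s)-a(0)-b(0)s\big]\,ds .\tag{16}$$

This replaces the condition $Q(r_+)=0$ of [1]. The jump absorbs the imbalance of the potential.

**The jump removes the neutral mode.** Consider the positive operator

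$$Lv=\frac{w\,J*v+2g\,p\,J*(pv)}{\phi'(p)-b}.$$

Let $p'\ge0$ be the derivative of $p$ away from the origin. It is bounded and tends to zero at $\pm\infty$. Differentiating $\phi(p)=a+bp$ gives

$$p'=Lp'+\chi,\qquad \chi=J\,\frac{w\,\Delta p+g\,p\,\Delta(p^2)}{\phi'(p)-b},$$

where $\Delta$ denotes the jump at $0$. (We use this formula to define $p'$ at exceptional points.) For a continuous front $\chi$ would vanish, and $p'$ would be the neutral translation mode.

Here, however, $\chi\ge c_1J$ and $Lv\ge c_1J*v$ for $v\ge0$, with some $c_1>0$. So $L^N\chi$ has a positive lower bound on $[-N,N]$. Moreover $L1$ tends to $w/\phi'(0)$ at $-\infty$ and to $(w+2gr_+^2)/(\phi'(r_+)-gr_+^2)$ at $+\infty$. Both limits are below one. Put

$$\psi=1+\Lambda\sum_{j=0}^NL^jp',\qquad\text{so that}\qquad \psi-L\psi=1-L1+\Lambda\sum_{j=0}^NL^j\chi .$$

Choosing first $N$ and then $\Lambda$ large gives $\psi-L\psi$ a positive lower bound. The function $\psi\ge1$ is bounded and tends to $1$ at $\pm\infty$.

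Self-reproducing profiles are the fixed points of the smooth map

$$F(r)=f(wJ*r+g\,r\,J*r^2).$$

Its derivative is a positive operator, and $\psi-DF(p)\psi=(1-b/\phi'(p))(\psi-L\psi)$. Hence

$$DF(p)\,\psi\le\kappa\psi\quad\text{for some }\kappa<1 .\tag{17}$$

**Arbitrary patterns.** An *$\ell$-pattern* is a union $\Omega$ of intervals whose endpoints are at least $\ell$ apart. On the lattice it must consist of whole cells. Let $d(x)$ be the signed distance to its boundary, positive inside. We use the approximate solution $p\circ d$ and the norm $\|v\|=\sup|v|/(\psi\circ d)$.

If $|d(x)|\le\ell/2-1$, the neuron at $x$ sees an exact translated or reflected copy of the front. Otherwise $p\circ d$ and $\psi\circ d$ are, over its whole input range, within $o(1)$ of their limits as $\ell\to\infty$. Uniformly in $\Omega$, we therefore have

$$\|F(p\circ d)-p\circ d\|=o(1),\qquad\|DF(p\circ d)\|\le\kappa+o(1).$$

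On the lattice each convolution, and hence each of these bounds, acquires an additional error $O(1/K)$.

Fix $\kappa_1\in(\kappa,1)$. On the nonnegative profiles in a small ball around $p\circ d$, the map $F$ has Lipschitz constant at most $\kappa_1$. For large $\ell$ and $K$ it maps this set into itself, so it has a fixed point $r_\Omega$ there. On the lattice we start the iteration from $p(d([x]))$, so that the limit is constant on cells. If $\Omega$ is bounded, then $r_\Omega\le s_0$ far from $\Omega$. In that region each rate is at most $k$ times the supremum of its inputs, so $r_\Omega$ is localized.

**Stability under learning.** We now write $\psi$ for $\psi\circ d$. Suppose that $r_0$ and all initial traces differ from $r_\Omega(x)$ and $r_\Omega(x)r_\Omega(y)$, respectively, by at most $\epsilon$. We show by induction on $n$ that

$$|r_n(x,t)-r_\Omega(x)|\le D_n(t)\,\psi(x),\qquad D_n(t)=C\epsilon\,(e^{-\nu n}+e^{-\nu t}).\tag{18}$$

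For $n=0$ this holds if $C\ge1$. Assume it for layer $n$ at all times and for layer $n+1$ before time $t$. Integrate (2), using $D_{n+1}\le D_n$ and $\int_0^te^{s-t}D_n(s)\,ds\le D_n(t)/(1-\nu)$. This gives

$$|h_n-r_\Omega(x)r_\Omega(y)|\le\epsilon e^{-t}+\frac{D_n(t)}{1-\nu}\big[\psi(x)r_\Omega(y)+r_\Omega(x)\psi(y)+O(C\epsilon)\big].$$

Insert this and the bound on $r_n$ into (1). The terms linear in $D_n$ add up to at most $D_n(1-\nu)^{-1}DF(r_\Omega)\psi$. Since $DF(r_\Omega)\psi\le\kappa_1\psi$, $D_n\le e^\nu D_{n+1}$ and $\epsilon e^{-t}\le D_{n+1}/C$, we find

$$|r_{n+1}-r_\Omega|\le\Big[\frac{\kappa_1e^\nu}{1-\nu}+O(1/C)+O(C\epsilon)\Big]D_{n+1}(t)\,\psi .$$

Choose $\nu$ small, then $C$ large, then $\epsilon$ small, so that the bracket is below one. The estimate includes $t=0$, and the solution is continuous in time in the supremum norm. Hence (18) is never violated.

**Writing a pattern.** Start from a naive network and clamp all layers to $R\,1_\Omega$ for a time $t_0$ with $(1-e^{-t_0})R^2\ge r_+^2$. Then release all layers except the input.

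Given $\varepsilon>0$, take an advancing barrier $\underline p$ of $T_+$ with height above $r_+-\varepsilon$, and a retreating barrier $\overline p$ of $T_-$ with $\delta\le\varepsilon$. For large $\ell$ and $K$, the profiles $\underline u=\underline p(d-2)$ and $\overline u=\overline p(d)$ obey $T_+\underline u\ge\underline u$ and $T_-\overline u\le\overline u$, because no neuron sees more than one edge.

Set $\underline v=T_+\underline u$. Set $\overline v=R$ on $\Omega$ and $\overline v=T_-\overline u$ elsewhere. Since $\underline v\ge\underline u$ and $\overline v\le\overline u$, equation (4) gives $F(\underline v)\ge\underline v$ and $F(\overline v)\le\overline v$. Also $\underline v\le r_+1_\Omega$.

At the moment of release, the input lies between $\underline v$ and $\overline v$, and the traces lie between $\underline v(x)\underline v(y)$ and $\overline v(x)\overline v(y)$. By (1) and (2), these bounds are passed on to every layer and preserved for all times. Altogether we have proved:

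**Result 3.** *Let $w_1<w<w_2$. There is a nondecreasing self-reproducing front $p$ from $0$ to $r_+$, with exactly one jump, which satisfies (16). For every $\varepsilon>0$ there are $\ell$ and $K_0$ such that the following holds for all $\ell$-patterns $\Omega$ and all $K_0\le K\le\infty$.*

(a) *There is a self-reproducing profile $r_\Omega$ with $|r_\Omega-p\circ d|\le\varepsilon$. It is localized if $\Omega$ is bounded.*

(b) *This profile is exponentially stable under (1), (2). Sufficiently small perturbations of size $\epsilon$ in the input and in all initial traces change $r_n(x,t)$ by $O(\epsilon)(e^{-\nu n}+e^{-\nu t})$. The constants do not depend on $\Omega$, $K$ or the number of layers.*

(c) *After the finite training with $R\,1_\Omega$ described above, every layer retains the pattern for all times. At distances above $\ell/4$ from the boundary, $r_n\ge r_+-\varepsilon$ inside $\Omega$ and $r_n\le\varepsilon$ outside.*

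## Discussion

The plastic feed-forward network has up to three phases. Below $w_1$ it forgets every localized signal, and above $w_2$ wide signals spread without bound. In between, the outcome depends on the history of the synapses: a naive network extinguishes a plateau that a trained network transmits to any depth. Fine-tuning is therefore needed to transmit wide plateaus exactly when $w_1=w_2$.

For weak plasticity our results turn the criterion of [1] into a theorem. In that regime the layer map is single-valued, and the location of the threshold is what [3–5] lead one to expect. One conclusion of [1] has to be modified even there. For $K=\infty$, a plateau of finite width is not an exact solution at the critical point.

For strong plasticity the criterion fails in both directions. When $w_1<w<w_M$, stable solitons exist although $Q>0$ for all $r>0$. When $w_M<w<w_2$, a naive network extinguishes every localized input although $\min Q<0$. The mechanism is easiest to see for a unit step gain with threshold $\theta$, which lies outside our assumptions. A neuron at the edge of a wide plateau receives half of the full input. With naive synapses it stays silent if $w/2<\theta$, and with trained synapses it stays active if $(w+g)/2>\theta$. Both conditions hold for $2\theta/(1+\eta)<w<2\theta$.

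Pinning by a jump is familiar from the nonlocal Allen–Cahn equation [9–11]. There the bistable function is fixed, and the pinning interval follows from it by an area rule. Here the slope $b$ in (4) is itself a nonlocal function of the signal, so that rule does not apply. The envelope potentials (11) take its place and bound the memory phase from inside for all kernels at once.

For the gain of [1] the constants in (14) are

$$b_c=\frac{4}{\beta A},\qquad a_c=\theta-\frac2\beta\tanh\frac{\beta\theta}{2}.$$

Inserting the values $\theta=0.6$, $\beta=3.6$, $A=1.0754$ used there gives $\eta_-\approx6.7$. Bounding $w_M$ by the limit $r\to R$ in (3) gives $\eta_+<10.4$. The choice $\gamma=w_0$ made in [1] corresponds, for $\alpha=1$, to $\eta=1$, where the criterion is exact. For steep gains both $\eta_\pm$ are $O(1/\beta)$, so a small learning rate already opens the memory phase.

For $\eta_-<\eta\le\eta_+$, the existence of the memory phase is decided by Result 2(a). We have not shown that the answer changes only once as $\eta$ increases. The dynamics exactly at $w_1$ and $w_2$, and networks with inhibition, also remain open.

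## References

[1] D. Grytskyy, M. Diesmann, and M. Helias, arXiv:1508.07857; Phys. Rev. E **93**, 062303 (2016).

[2] G. B. Ermentrout and J. B. McLeod, Proc. R. Soc. Edinburgh A **123**, 461 (1993).

[3] M.-H. Wang, M. Kot, and M. G. Neubert, J. Math. Biol. **44**, 150 (2002).

[4] S. Kudekar, T. Richardson, and R. Urbanke, arXiv:1208.5273.

[5] A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, arXiv:1208.4080.

[6] A. Alamia, L. Dalliès, G. Faye, and R. VanRullen, arXiv:2505.09199.

[7] A. H. Abbassian, M. Fotouhi, and M. Heidari, Biol. Cybern. **106**, 15 (2012).

[8] M. Fotouhi, M. Heidari, and M. Sharifitabar, Biol. Cybern. **109**, 321 (2015).

[9] P. W. Bates, P. C. Fife, X. Ren, and X. Wang, Arch. Ration. Mech. Anal. **138**, 105 (1997).

[10] T. Anderson, G. Faye, A. Scheel, and D. Stauffer, arXiv:1409.3339.

[11] P. W. Bates and A. Chmaj, J. Stat. Phys. **95**, 1119 (1999).

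[12] *Orbital stability and pinning of fronts in hysteretic reaction–diffusion–ODE systems*, arXiv:2612.28576.

[13] M. Camperi and X.-J. Wang, J. Comput. Neurosci. **5**, 383 (1998).

[14] A. A. Koulakov, S. Raghavachari, A. Kepecs, and J. E. Lisman, Nat. Neurosci. **5**, 775 (2002).

[15] H. F. Weinberger, SIAM J. Math. Anal. **13**, 353 (1982).

[16] A. Tarski, Pacific J. Math. **5**, 285 (1955).

[17] R. El-Khatib, N. Macris, T. Richardson, and R. Urbanke, arXiv:1701.04651.
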